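\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{example}{Example}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathcal{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\fto}{\rightsquigarrow}

\begin{document}

\title{Tannaka duality without enrichment for duoidal categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Let $M$ be a horizontal monoid in a duoidal category $\F$.
When $\F$ is horizontally closed and has equalizers, Booker and Street identified bimonoid structures on $M$ with the $\F$-enriched liftings of the vertical monoidal structure to $M$-modules.
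We extend their theorem to every duoidal category, and then ask when the enrichment can be dropped altogether.
For additive $\F$, all associative liftings come from comultiplications if and only if every natural transformation having the shape of the interchange law is obtained from that law.
The same condition is necessary and sufficient for all monoidal liftings to come from bimonoids when $\F$ is lax braided, semisimple, or spanned by its horizontal unit; an example shows that some such restriction is needed.
Finally, we determine which bimonoids in a normal duoidal category induce Hopf monads.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper examines the hypotheses under which a bimonoid in a duoidal category can be reconstructed from its modules.
Write $\ast$ and $\circ$ for the horizontal and vertical tensor products of a duoidal category $\F$, and $\F^{\ast M}$ for the category of right modules over a horizontal monoid $M$.
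A bimonoid structure on $M$ lifts $\circ$ to $\F^{\ast M}$; see Aguiar-Mahajan \cite{AM}.
The main theorem of Booker-Street \cite[Section 6]{BS} says that this gives a bijection between bimonoid structures on $M$ and isomorphism classes of monoidal structures on $\F^{\ast M}$ for which the underlying functor $U_M$ is strong monoidal.
Two restrictions are in force there.
The category $\F$ is horizontally left closed and has the equalizers needed to enrich $\F^{\ast M}$ in it, and only enriched monoidal structures are counted.

One would like to have the theorem with neither restriction, as a statement about the ordinary category of modules.
It is quoted in that form in \cite[Section 3.1]{Zor}, but we shall see that it is then false in general.
It is known to hold for cocomplete braided categories with cocontinuous tensor product whose unit is a regular generator (see Vercruysse \cite[Theorem 3.9]{Ver}), and for bimodules (Schauenburg \cite{Sch}).
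Pareigis \cite{Par} observed that reconstruction over a braided base which ignores the action of the base picks up ``hidden symmetries'', and we borrow his term.
Majid's reconstruction theorem \cite{Maj} assumes a representability condition on natural transformations of several variables, similar in kind to the condition below.
Our main concern is the necessity of such a condition.

After the preliminaries of Section \ref{sec:families}, we remove the first restriction in Section \ref{sec:closed}.
Theorem \ref{thm:general} holds in every duoidal category and contains the theorem of \cite{BS}.
It says that a lifting comes from a bimonoid exactly when certain components of the interchange law $\gamma$ are module morphisms.

Section \ref{sec:ordinary} deals with the second restriction.
Consider the following properties of $\F$.
\begin{itemize}
\item[(H$_2$)] Every transformation $(X\circ Y)\ast Z\to (X\ast A)\circ(Y\ast B)$, natural in $X$ and $Y$, is $\gamma(\id\ast d)$ for some $d:Z\to A\circ B$.
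\item[(L)] For all monoids $M,N,P$, every lifting of $\circ$ to a functor $\F^{\ast M}\times\F^{\ast N}\to\F^{\ast P}$ comes from a unique monoid morphism $P\to M\circ N$.
\item[(A)] For all monoids $M$, every associative lifting of $\circ$ to $\F^{\ast M}$ comes from a unique coassociative monoid morphism $M\to M\circ M$.
\item[(T)] For all monoids $M$, every monoidal lifting of $\circ$ to $\F^{\ast M}$ comes from a unique bimonoid structure on $M$.
\item[(H$_1$)] Every transformation $X\ast A\to X\ast B$, natural in $X$, is $\id\ast d$ for some $d:A\to B$.
\end{itemize}
Thus (T) is the theorem of \cite{BS} with the enrichment omitted.
Our main result, Theorem \ref{thm:main}, is that
$$\mathrm{(H_2)}\Longleftrightarrow\mathrm{(L)}\Longleftrightarrow\mathrm{(A)}\Longrightarrow\mathrm{(T)}\Longrightarrow\mathrm{(H_1)}$$
in every additive duoidal category, and that (T) is equivalent to (H$_2$) if moreover $\F$ is lax braided, semisimple, or spanned by its horizontal unit.
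The proof builds a non-standard lifting out of a hidden symmetry, using only finite direct sums.

In Section \ref{sec:examples} the criterion is made explicit.
A split semisimple duoidal category satisfies (T) if and only if every simple object occurs in the horizontal unit and $\circ$ is multiplicity-free.
The comodules over a flat Hopf algebroid satisfy (T) if and only if the groupoid it represents is an equivalence relation.
We also show that the two one-way implications above are strict.
For (T) alone, in an arbitrary additive duoidal category, we do not have a necessary and sufficient condition; Proposition \ref{prop:strict} shows that (T) can depend on the multiplicative group of the ground field.

Section \ref{sec:hopf} turns to the lifting of closed structures.
The hypothesis under which this is treated in \cite[Section 7]{BS} makes the two tensor products isomorphic.
Theorem \ref{thm:hopf} gives a necessary and sufficient condition assuming only that the two units agree.

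\section{Natural families and liftings}\label{sec:families}

Throughout, $\F$ is a duoidal category with horizontal structure $\F_h=(\F,\ast,J)$, vertical structure $\F_v=(\F,\circ,\one)$, interchange law
$$\gamma:(X\circ Y)\ast(A\circ B)\to(X\ast A)\circ(Y\ast B),$$
and structure morphisms $\mu_\one:\one\ast\one\to\one$, $\tau:J\to\one$ and $\delta_J:J\to J\circ J$.
We suppress associativity and unit constraints and write composition by juxtaposition.
Monoidal functors are lax, and monoids $(M,\mu,\eta)$ in $\F$ are horizontal.

The duoidal axioms make the $n$-fold vertical tensor product a monoidal functor $\F_h^n\to\F_h$ for each $n\geq0$, compatibly with substitution.
Write $\gamma^{(n)}$ and $\delta^{(n)}$ for its binary and nullary structure morphisms.
For $n=0$ they are $\mu_\one$ and $\tau$, for $n=1$ identities, and for $n=2$ they are $\gamma$ and $\delta_J$.

\begin{definition}
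An $n$-ary \emph{family} $\theta:Z\fto(A_1,\dots,A_n)$ is a natural transformation
$$\theta_{X_1,\dots,X_n}:(X_1\circ\dots\circ X_n)\ast Z\to(X_1\ast A_1)\circ\dots\circ(X_n\ast A_n).$$
Each $d:Z\to A_1\circ\dots\circ A_n$ gives a family $\hat d=\gamma^{(n)}(\id\ast d)$.
Such families are called \emph{standard}; the others are \emph{hidden symmetries}.
\end{definition}

So (H$_n$) says that all $n$-ary families are standard.
For any family put
$$\theta^\flat=\theta_{J,\dots,J}(\delta^{(n)}\ast\id):Z\to A_1\circ\dots\circ A_n .$$
The unit axiom for a monoidal functor gives $(\hat d)^\flat=d$, so $d\mapsto\hat d$ is injective.

Families can be substituted into one another.
For example, given $\theta:Z\fto(A,B)$, $\psi:A\fto(C,D)$ and a nullary family $e:\one\ast A\to\one$, we have
$$((\psi,\id)\cdot\theta)_{W,X,Y}=(\psi_{W,X}\circ\id)\,\theta_{W\circ X,Y},\qquad
((e,\id)\cdot\theta)_Y=(e\circ\id)\,\theta_{\one,Y}.$$
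Substitution is associative, and on standard families it is given by composing the corresponding morphisms.
We identify a morphism $A\to B$ with its unary standard family.

Write $\lambda:Z\fto(\one,Z)$ and $\rho:Z\fto(Z,\one)$ for the standard families of the vertical unit constraints, and regard $\mu_\one$ as a nullary standard family.
Then
\begin{equation}\label{eq:contract}
(\mu_\one,\id)\cdot\lambda=\id=(\id,\mu_\one)\cdot\rho .
\end{equation}
Hence a unary family $\varphi$ is standard as soon as $\rho\cdot\varphi$ is.
In particular (H$_2$) implies (H$_1$).

\begin{definition}
For monoids $M,N,P$, a \emph{lifting} is a functor $\F^{\ast M}\times\F^{\ast N}\to\F^{\ast P}$ lying over $\circ$.
When $M=N=P$, it is \emph{associative} if the associativity constraints of $\F_v$ are module morphisms.
A \emph{monoidal lifting} is an associative lifting with a module structure $e:\one\ast M\to\one$ for which the unit constraints are module morphisms.
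\end{definition}

By \cite{Str}, liftings are in bijection with families $\Delta:P\fto(M,N)$ which are \emph{multiplicative}, meaning that
\begin{equation}\label{eq:mult}
\begin{aligned}
\Delta_{X,Y}(\id\ast\eta)&=(\id\ast\eta)\circ(\id\ast\eta),\\
\Delta_{X,Y}(\id\ast\mu)&=\big((\id\ast\mu)\circ(\id\ast\mu)\big)\,\Delta_{X\ast M,Y\ast N}\,(\Delta_{X,Y}\ast\id).
\end{aligned}
\end{equation}
The action on the product of modules $(A,\alpha)$ and $(B,\beta)$ is $(\alpha\circ\beta)\Delta_{A,B}$.
Conversely, $\Delta_{X,Y}$ is the action on $(X\ast M)\circ(Y\ast N)$ restricted along the units.
The conditions for an associative and for a monoidal lifting become
\begin{equation}\label{eq:coass}
(\Delta,\id)\cdot\Delta=(\id,\Delta)\cdot\Delta,\qquad (e,\id)\cdot\Delta=\id=(\id,e)\cdot\Delta .
\end{equation}
Thus monoidal liftings are opmonoidal structures on the monad $-\ast M$, as in \cite{Moe} and \cite{McC}.

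\begin{remark}
Suppose $\F^{\ast M}$ is given a monoidal structure, and $U_M:\F^{\ast M}\to\F_v$ a strong monoidal structure.
Transporting actions along the structure isomorphisms of $U_M$ gives the unique monoidal lifting isomorphic to it, over $\F_v$, by a strong monoidal structure on the identity functor.
So monoidal liftings represent the isomorphism classes mentioned in the Introduction.
\end{remark}

\section{Reconstruction without closedness}\label{sec:closed}

The next result replaces the enriched Yoneda lemma used in \cite{BS}.
It works with the action of the base on modules, in the manner of \cite{Par}.

\begin{proposition}\label{prop:lift}
Let $(\Phi,\phi,\phi_0):\C\to\D$ be a monoidal functor between monoidal categories, with both tensor products written $\ast$.
Let $M$ be a monoid in $\C$ and $P$ a monoid in $\D$.
For a functor $\bar\Phi:\C^{\ast M}\to\D^{\ast P}$ over $\Phi$, the following are equivalent:
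\begin{itemize}
\item[(a)] $\phi_{X,M}:\Phi X\ast\bar\Phi M\to\bar\Phi(X\ast M)$ is a module morphism for all $X$;
\item[(b)] there is a morphism $f:P\to\Phi M$ such that the action on each $\bar\Phi(A,\alpha)$ is $\Phi(\alpha)\,\phi_{A,M}\,(\id\ast f)$;
\item[(c)] $\phi_{X,A}:\Phi X\ast\bar\Phi A\to\bar\Phi(X\ast A)$ is a module morphism for all objects $X$ and modules $A$.
\end{itemize}
The morphism $f$ is unique and is a monoid morphism, and every monoid morphism $P\to\Phi M$ occurs.
\end{proposition}

\begin{proof}
The morphisms $p_A=\Phi(\alpha)\phi_{A,M}$ make $\Phi A$ a module over the monoid $\Phi M$, functorially in $A$.
The multiplication of $\Phi M$ is $p_M$ and its unit is $u=\Phi(\eta)\phi_0$.
So every monoid morphism occurs, by restriction of scalars.
The associativity axiom for $\phi$ gives (b)$\Rightarrow$(c), and (c)$\Rightarrow$(a) is trivial.

Assume (a), write $a_A$ for the action on $\bar\Phi A$, and put $f=a_M(u\ast\id)$.
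This is the only possible choice in (b).
Since $\alpha:A\ast M\to A$ is a module morphism, so is $p_A:\Phi A\ast\bar\Phi M\to\bar\Phi A$.
As $p_A(\id\ast u)=\id$, we obtain
$$a_A=a_A(p_A\ast\id)(\id\ast u\ast\id)=p_A(\id\ast a_M)(\id\ast u\ast\id)=p_A(\id\ast f),$$
which is (b).
Finally, $f\eta=u$ and
\[f\mu=a_M(a_M\ast\id)(u\ast\id\ast\id)=a_M(f\ast\id)=p_M(f\ast f).\qedhere\]
\end{proof}

Taking $\Phi$ to be $\circ$, we see that a standard family $\hat d:P\fto(M,N)$ is multiplicative if and only if $d$ is a monoid morphism.
Taking $\C$ terminal and $\Phi=\one$, we see that $\hat\varepsilon:\one\ast P\to\one$ is an action if and only if $\varepsilon:P\to\one$ is a monoid morphism.

\begin{theorem}\label{thm:general}
Let $M$ be a horizontal monoid in any duoidal category $\F$.
The assignment $(\delta,\varepsilon)\mapsto(\hat\delta,\hat\varepsilon)$ is a bijection from bimonoid structures on $M$ to those monoidal liftings $(\Delta,e)$ for which
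\begin{equation}\label{eq:gamma}
\gamma:(X\circ Y)\ast(M\circ M)\to(X\ast M)\circ(Y\ast M)
\end{equation}
is a module morphism for all $X$ and $Y$.
These are exactly the monoidal liftings with $\Delta$ standard.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:lift}, the condition on \eqref{eq:gamma} holds if and only if $\Delta=\hat\delta$ for some $\delta$, which is then a monoid morphism.
Since $d\mapsto\hat d$ is injective and respects substitution, a pair $(\hat\delta,\hat\varepsilon)$ satisfies \eqref{eq:coass} if and only if $(\delta,\varepsilon)$ is a comonoid structure.
So $(\hat\delta,\hat\varepsilon)$ is a monoidal lifting if and only if $(\delta,\varepsilon)$ is a bimonoid structure.

It remains to show that $e$ is standard in any monoidal lifting $(\hat\delta,e)$.
Put $\varepsilon=e^\flat=e(\tau\ast\id)$.
Naturality of $\hat\delta$ and the equation $(\tau\circ\id)\delta_J=\id$ give
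$$\id=((e,\id)\cdot\hat\delta)^\flat=(\varepsilon\circ\id)\delta ,$$
and similarly $(\id\circ\varepsilon)\delta=\id$.
Thus $e$ and $\hat\varepsilon$ both satisfy the second part of \eqref{eq:coass}, whence $e=(e,\hat\varepsilon)\cdot\hat\delta=\hat\varepsilon$.
\end{proof}

\begin{remark}
To recover the theorem of \cite{BS}, let $\F$ be horizontally left closed with equalizers.
A morphism $X\to[A,A']$ factors through the subobject $\F^{\ast M}(A,A')$ exactly when its transpose $X\ast A\to A'$ is a module morphism.
So a lifting has an enrichment over that of $\circ$, necessarily unique, exactly when the composites
$$(\mathrm{ev}\circ\mathrm{ev})\gamma:\big(\F^{\ast M}(A,A')\circ\F^{\ast M}(B,B')\big)\ast(A\circ B)\to A'\circ B'$$
are module morphisms.
This follows from (c) of Proposition \ref{prop:lift}.
It implies (a), on taking $A=B=M$ and restricting along $X\to\F^{\ast M}(M,X\ast M)$ and $Y\to\F^{\ast M}(M,Y\ast M)$.
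The unit is then enriched because $\mu_\one$ is a module morphism, and the constraints are $\F_h$-natural because $U_M$ is monic on homs.
An additional enrichment of $\F$ in a base $\mathcal V$ affects neither side of the bijection.
\end{remark}

\begin{example}
The condition on \eqref{eq:gamma} cannot simply be omitted.
Let $\F$ be $\mathbb Z/2$-graded vector spaces over a field of characteristic not $2$, with the symmetry involving no signs, and let $M=k[x]/(x^2)$ with $x$ odd.
The grading and the counit law force $\delta(x)=x\otimes1+1\otimes x$, whose square is $2x\otimes x\neq0$.
So $M$ has no bimonoid structure.
Yet $M$ is a bimonoid for the signed symmetry, and so it has a monoidal lifting.
\end{example}

\section{Reconstruction without enrichment}\label{sec:ordinary}

\begin{proposition}\label{prop:suff}
In any duoidal category, $\mathrm{(H_2)}\Rightarrow\mathrm{(L)}\Rightarrow\mathrm{(A)}\Rightarrow\mathrm{(T)}$.
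Under $\mathrm{(H_2)}$, every opmonoidal monad on $\F_v$ whose functor is $-\ast M$ comes from a unique bimonoid structure on the object $M$.
\end{proposition}

\begin{proof}
By Section \ref{sec:closed}, conditions (L), (A) and (T) say that $\Delta$ is standard for all liftings, all associative liftings and all monoidal liftings respectively.
For the last sentence, the unit and multiplication of the monad are unary families $J\fto(M)$ and $M\ast M\fto(M)$.
By (H$_1$) they come from a unique monoid structure, and (T) applies.
\end{proof}

The rest of the section is devoted to converses.
The first applies, for example, to all the convolution structures of \cite[Section 4]{BS} on presheaves of sets.

\begin{proposition}\label{prop:free}
Suppose $\F$ has countable coproducts preserved by $\ast$ in each variable, and that $\circ$ takes coproduct injections in each variable to monomorphisms.
Then $\mathrm{(L)}$ is equivalent to $\mathrm{(H_2)}$.
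\end{proposition}

\begin{proof}
The free monoid on $Z$ is $Z^\dagger=\sum_{n\geq0}Z^{\ast n}$, with injection $i_Z:Z\to Z^\dagger$.
Its modules are objects $S$ with a morphism $S\ast Z\to S$.
A family $\theta:Z\fto(A,B)$ therefore defines a lifting
$$\F^{\ast A^\dagger}\times\F^{\ast B^\dagger}\to\F^{\ast Z^\dagger},\qquad((S,a),(S',b))\mapsto(S\circ S',(a\circ b)\theta_{S,S'}),$$
whose family $\Delta$ satisfies $\Delta\cdot i_Z=(i_A,i_B)\cdot\theta$.
Under (L) this composite is standard.
Applying $\flat$ shows that it equals $(i_A,i_B)\cdot\widehat{\theta^\flat}$.
Each $(X\ast i_A)\circ(Y\ast i_B)$ is monic, so $\theta=\widehat{\theta^\flat}$.
\end{proof}

To obtain associative and monoidal liftings we need other monoids.
Call $\F$ \emph{additive} when it is an additive category and both tensor products are additive in each variable.
Families can then be added, and a family into or out of direct sums is given by its components.
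We write $i$ and $p$, with subscripts, for injections and projections.

\begin{definition}
A family $\theta:Z\fto(A,B)$ is \emph{balanced} when
\begin{equation}\label{eq:bal}
(\lambda,\id)\cdot\theta=(\id,\theta)\cdot\lambda,\quad
(\rho,\id)\cdot\theta=(\id,\lambda)\cdot\theta,\quad
(\theta,\id)\cdot\rho=(\id,\rho)\cdot\theta .
\end{equation}
\end{definition}

Standard families are balanced.
Balanced families are closed under composition with morphisms on either side and, in the additive case, under sums.

\begin{proposition}\label{prop:square}
Let $\F$ be additive and let $\theta:Z\fto(A,B)$ be any family.
Put $C=A\oplus B\oplus Z$, and let $N=J\oplus C$ be the monoid with unit $\eta=i_J$ whose multiplication vanishes on $C\ast C$.
Then
$$\Delta_\theta=(\eta,\eta)\cdot\hat\delta_J\cdot p_J+(i_A,i_B)\cdot\theta\cdot p_Z:N\fto(N,N)$$
is an associative lifting.
It is standard if and only if $\theta$ is, and it is balanced if $\theta$ is.
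\end{proposition}

\begin{proof}
The components of $\hat\delta_J$ are identities, which gives the first equation of \eqref{eq:mult}.
On $J\ast N$ and $N\ast J$ the second equation follows from the first, naturality, and the unit laws of $N$.
Now $\Delta_\theta$ takes $(X\circ Y)\ast C$ into $(X\ast C)\circ(Y\ast C)$.
So on $C\ast C$ the right side of the second equation factors through the restriction of $(\id\ast\mu)\circ(\id\ast\mu)$ to $(X\ast C\ast C)\circ(Y\ast C\ast C)$.
It is therefore zero, as is the left side.

Both sides of the coassociativity equation are $(\eta,\eta,\eta)\cdot\widehat{\delta^{(3)}}$ on $J$.
Both vanish on $C$, since $\Delta_\theta\cdot i_A=0$ and $\Delta_\theta\cdot i_B=0$.
The last sentence follows from the definition of $\Delta_\theta$ and the equation $\theta=(p_A,p_B)\cdot\Delta_\theta\cdot i_Z$.
\end{proof}

Next we adjoin a counit, dually to the way a unit is adjoined to a ring.
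This is where \eqref{eq:bal} is needed.

\begin{proposition}\label{prop:counit}
Let $\F$ be additive and let $\Delta:N\fto(N,N)$ be a balanced associative lifting.
Let $M=\one\times N$ be the product monoid, with projections $p:M\to\one$ and $q:M\to N$.
Define $\Delta^+:M\fto(M,M)$ by
\begin{align*}
(p,p)\cdot\Delta^+&=\lambda\cdot p,&(p,q)\cdot\Delta^+&=\lambda\cdot q,\\
(q,p)\cdot\Delta^+&=\rho\cdot q,&(q,q)\cdot\Delta^+&=\Delta\cdot q.
\end{align*}
Then $(\Delta^+,\mu_\one\cdot p)$ is a monoidal lifting, and $\Delta^+$ is standard if and only if $\Delta$ is.
\end{proposition}

\begin{proof}
The projections and the vertical unit constraints are monoid morphisms, so the four components are multiplicative.
Equations \eqref{eq:mult} can be checked after the four projections, so $\Delta^+$ is multiplicative.
Also $\mu_\one\cdot p$ is an action, and the counit equations follow from \eqref{eq:contract}.

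The coassociativity equation has eight components, indexed by the words of length three in $p$ and $q$.
For a word with at most one $q$, both sides are the standard family of a projection followed by unit constraints.
For the words $pqq$, $qpq$ and $qqp$ we get the three equations \eqref{eq:bal} for $\Delta$, composed with $q$.
For $qqq$ we get the coassociativity of $\Delta$, composed with $q$.
The last assertion holds because $q$ is a split epimorphism in $\F$.
\end{proof}

\begin{proposition}\label{prop:nec}
If $\F$ is additive and satisfies $\mathrm{(T)}$, then every balanced binary family is standard, and $\mathrm{(H_1)}$ holds.
\end{proposition}

\begin{proof}
For balanced $\theta$, apply (T) to $\Delta_\theta^+$.

Now let $\varphi:A\fto(B)$ be a unary family.
Apply Propositions \ref{prop:square} and \ref{prop:counit} to the standard family
$$\theta=\rho\cdot p_B:A\oplus B\fto(B,\one).$$
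We get a monoidal lifting $(\Delta^+,e)$ for the monoid $M=\one\times(J\oplus C)$, where $C=B\oplus\one\oplus(A\oplus B)$.
Let $\pi$ and $\pi'$ be the projections of $M$ onto the first two summands of $C$, and let $i_A,i_B,p_A,p_B$ refer to the last two.
Then $(\pi,\pi')\cdot\Delta^+=\rho\cdot p_B$.

The unary family $\nu=i_B\cdot\varphi\cdot p_A$ has square zero, so $\sigma=\id+\nu$ is a natural automorphism of $-\ast M$, with inverse $\id-\nu$.
It is an automorphism of monads.
Indeed, $-\ast M$ is the product of the monad $-\ast\one$ and the square-zero extension of the identity monad by the additive functor $-\ast C$, and $\sigma$ is induced by a natural automorphism of $-\ast C$.
Transport of structure gives another monoidal lifting
$$\Delta'=(\sigma^{-1},\sigma^{-1})\cdot\Delta^+\cdot\sigma,\qquad e'=e\cdot\sigma .$$
Since $\pi\cdot\nu=0$ and $\pi'\cdot\nu=0$, we have
$$(\pi,\pi')\cdot\Delta'\cdot i_A=\rho\cdot p_B\cdot\sigma\cdot i_A=\rho\cdot\varphi .$$
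By (T) this family is standard, and so is $\varphi$ by \eqref{eq:contract}.
\end{proof}

There is a simple condition, not requiring additivity, under which all families are balanced.

\begin{definition}
Morphisms $W_j\to W$ form a \emph{stable cover} when they are jointly epic after applying any functor $(X\circ-\circ Y)\ast Z$.
Morphisms $W\to W_j$ form a \emph{stable embedding} when they are jointly monic after applying any functor $X\circ(-\ast Z)\circ Y$.
Call a class of objects \emph{closed} if it contains $W$ whenever it contains all the $W_j$ of a stable cover or stable embedding.
We say $J$ \emph{spans} $\F$ when the only closed class containing $J$ is the class of all objects.
\end{definition}

\begin{proposition}\label{prop:span}
Suppose $J$ spans $\F$.
Then every binary family is balanced.
If in addition, for each $Z$, the morphisms $((f\circ g)\delta_J)\ast Z$ with $f,g:J\to J$ are jointly epic, then $\mathrm{(H_2)}$ holds.
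\end{proposition}

\begin{proof}
Take two parallel families and choose one of their variables.
By naturality, the objects $W$ such that the families agree whenever that variable is $W$ form a closed class.
So a family is determined by its components having $J$ in any one chosen place.

Each side $\psi$ of an equation in \eqref{eq:bal} has $\one$ in one place of its target.
By \eqref{eq:contract}, substituting $\mu_\one$ there gives $\theta$.
Suppose the place is the first; the other two cases are the same.
Naturality and $\mu_\one(\tau\ast\id)=\id$ give
$$\psi_{J,X,Y}=(\mu_\one\circ\id\circ\id)\,\psi_{\one,X,Y}\,((\tau\circ\id\circ\id)\ast\id)=\theta_{X,Y}\,((\tau\circ\id\circ\id)\ast\id).$$
So the two sides agree when there is a $J$ in that place, and hence they are equal.

For the second statement, a binary family $\theta$ is determined by $\theta_{J,J}$, by the first paragraph applied to each variable in turn.
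Also
$$\theta_{J,J}\big(((f\circ g)\delta_J)\ast\id\big)=((f\ast\id)\circ(g\ast\id))\,\theta^\flat .$$
Thus $\theta$ is determined by $\theta^\flat$, and so $\theta=\widehat{\theta^\flat}$.
\end{proof}

A lax braided monoidal category is duoidal with $\ast=\circ=\otimes$ and $\gamma=\id\otimes c\otimes\id$.
By \emph{semisimple} we mean abelian with every object a finite direct sum of simple objects.

\begin{theorem}\label{thm:main}
For every additive duoidal category $\F$,
$$\mathrm{(H_2)}\Longleftrightarrow\mathrm{(L)}\Longleftrightarrow\mathrm{(A)}\Longrightarrow\mathrm{(T)}\Longrightarrow\mathrm{(H_1)}.$$
Moreover $\mathrm{(T)}$ is equivalent to $\mathrm{(H_2)}$ in each of the following cases:
\begin{itemize}
\item[(i)] $J$ spans $\F$;
\item[(ii)] $\F$ is semisimple;
\item[(iii)] $\F$ is lax braided.
\end{itemize}
In case (iii) all five conditions are equivalent, and they force the lax braiding to be a symmetry.
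\end{theorem}

\begin{proof}
Proposition \ref{prop:square} gives (A)$\Rightarrow$(H$_2$).
The other displayed implications are in Propositions \ref{prop:suff} and \ref{prop:nec}.

(i) Every binary family is balanced by Proposition \ref{prop:span}, and so under (T) is standard by Proposition \ref{prop:nec}.

(ii) Assume (T), and hence (H$_1$).
For a simple object $S$, the projections onto $S$-isotypic components form a non-zero family $J\fto(J)$.
Being standard, it is non-zero at $J$.
So every simple object is a retract of $J$.
Retractions are stable covers, as are the injections into a finite direct sum.
Thus $J$ spans $\F$ and (i) applies.

(iii) Assume (H$_1$).
The composite $c_{A,Y}c_{Y,A}:Y\otimes A\to Y\otimes A$ is natural in $Y$ and is the identity for $Y=J$.
So it is always the identity, and $c$ is a symmetry.
Given $\theta:Z\fto(A,B)$, put
$$\theta'_{X,Y}=\gamma^{-1}\theta_{X,Y}:X\otimes Y\otimes Z\to X\otimes Y\otimes A\otimes B .$$
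Applying (H$_1$) in $X$ and then in $Y$ gives $\theta'_{X,Y}=X\otimes\theta'_{J,Y}=X\otimes Y\otimes\theta'_{J,J}$.
Hence $\theta$ is standard.
\end{proof}

\section{Hidden symmetries in examples}\label{sec:examples}

\begin{example}
By Proposition \ref{prop:span}, a braided category spanned by its unit satisfies (H$_2$).
This covers the categories of \cite[Theorem 3.9]{Ver}.
It also covers modules on any commutatively ringed space, where the unit need not generate.
There the inclusions $j_!\mathcal O_U\to\mathcal O$ are stable embeddings, being split on stalks, and the sheaves $j_!\mathcal O_U$ stably cover every module.

Proposition \ref{prop:span} applies as well to bimodules over a commutative ring $R$, with $\ast=\otimes_{R\otimes R}$ and $\circ=\otimes_R$ as in \cite[Example 6.18]{AM}.
Here $J=R\otimes R$ generates, and the images of the maps $(f\circ g)\delta_J$ generate $J\circ J=R\otimes R\otimes R$.
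\end{example}

\begin{example}
By Theorem \ref{thm:main}, (T) fails in every additive braided category which is not symmetric.
It also fails for every additive duoidal structure on linear species with $\ast$ the Cauchy product, since projection onto degree one is a non-zero family $J\fto(J)$ vanishing at $J$.
\end{example}

\begin{corollary}\label{cor:ss}
Let $\F$ be a semisimple $k$-linear duoidal category whose simple objects have endomorphism ring the field $k$.
Then $\mathrm{(T)}$ holds if and only if every simple object is a summand of $J$ and the vertical product of any two simple objects is multiplicity-free.
\end{corollary}

\begin{proof}
The first condition is necessary by the proof of Theorem \ref{thm:main}(ii), so assume it.
The ring $\F(J,J)$ is commutative, so $J=\bigoplus_sE_s$ with the $E_s$ simple and pairwise non-isomorphic.
Tensoring with the idempotent of $J$ belonging to $E_s$ gives a natural endomorphism of the identity functor, whose component at $J$ is that idempotent.
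Hence $E_s\ast E_s\cong E_s$, and $E_s\ast E_t=0$ for $s\neq t$.

By additivity it suffices to test (H$_2$) on families $E_u\fto(E_s,E_t)$.
Such a family is an arbitrary choice of components at pairs of simple objects, and the target is zero except at the pair $(E_s,E_t)$.
So it amounts to a morphism $(E_s\circ E_t)\ast E_u\to E_s\circ E_t$.
If $E_u$ has multiplicity $n$ in $E_s\circ E_t$, these form a space of dimension $n^2$, in which the standard families form a subspace of dimension $n$.
Thus (H$_2$) says that always $n\leq1$.
\end{proof}

Let $(R,\Gamma)$ be a flat commutative Hopf algebroid, with units $\eta_L,\eta_R:R\to\Gamma$ and counit $\varepsilon$.
Its left comodules form a symmetric monoidal category under $\otimes_R$.
The underlying functor $\omega$ to $R$-modules has right adjoint $\omega_*=\Gamma\otimes_R-$, and there is a natural isomorphism $X\otimes\omega_*N\cong\omega_*(\omega X\otimes_RN)$; see \cite[Section 1.1]{Hov}.

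\begin{corollary}\label{cor:algebroid}
The category of $\Gamma$-comodules satisfies $\mathrm{(T)}$ if and only if $(\eta_L,\eta_R):R\otimes R\to\Gamma$ is an epimorphism of commutative rings; that is, if and only if the groupoids represented by $(R,\Gamma)$ are equivalence relations.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:main}(iii), (T) says that every natural $\varphi_X:X\otimes A\to X\otimes B$ with $\varphi_R=0$ is zero.

Suppose $R\otimes R\to\Gamma$ is epic, and take such a $\varphi$.
The map $\varphi_\Gamma$ is $R$-linear through $\eta_L$.
It is also $R$-linear through $\eta_R$, because multiplication by $\eta_R(r)$ is a comodule endomorphism of $\Gamma$.
Restriction of scalars along a ring epimorphism is full, so $\varphi_\Gamma$ is $\Gamma$-linear.
Naturality along $\eta_L:R\to\Gamma$ shows that it kills all $1\otimes a$, so $\varphi_\Gamma=0$.
Each $\omega_*N$ is a quotient of a sum of copies of $\Gamma$, so $\varphi$ vanishes there too.
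Finally, the coaction $X\to\omega_*\omega X$ is split monic as a map of $R$-modules, and so stays monic after tensoring with $B$.
Hence $\varphi_X=0$.

Conversely, assume (T).
Let $\Lambda$ be the quotient of $\Gamma$ by the ideal generated by all $\eta_L(r)-\eta_R(r)$; it represents the automorphisms in the groupoids.
Define $\chi_X:\omega X\to\Lambda\otimes_R\omega X$ to be the reduction of the coaction minus the map $x\mapsto1\otimes x$.
It is $R$-linear, natural in $X$, and zero for $X=R$.
By adjunction it gives a natural transformation $X\to X\otimes\omega_*\Lambda$ vanishing at $R$, so $\chi=0$.
Take $X=\Gamma$ and apply $\id\otimes\varepsilon$: the class in $\Lambda$ of each $g\in\Gamma$ is $\varepsilon(g)1$.
So $\varepsilon$ induces an isomorphism $\Lambda\cong R$, and all automorphisms are identities.
Parallel arrows are therefore equal, which says that $R\otimes R\to\Gamma$ is epic.
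\end{proof}

In particular, (T) holds for quasi-coherent sheaves on any quasi-compact separated scheme, and fails for the representations of any non-trivial affine group scheme over a field.

We finish the section by showing that the displayed implications of Theorem \ref{thm:main} cannot be improved.

\begin{proposition}\label{prop:strict}
For each field $k$ there is an additive $k$-linear duoidal category $\F_k$ satisfying $\mathrm{(H_1)}$ but not $\mathrm{(H_2)}$.
It satisfies $\mathrm{(T)}$ if $k$ is finite.
It does not satisfy $\mathrm{(T)}$ if there is a non-trivial homomorphism $\chi:\mathbb Q\to k^\times$, as there is for $k=\mathbb R$.
\end{proposition}

\begin{proof}
Let $\mathrm{vec}$ denote finite-dimensional vector spaces.
Let $\D$ be the symmetric monoidal category of finite direct sums of filtered lines $L_a$, for $a\in\mathbb Q$.
Thus $L_a\otimes L_b=L_{a+b}$, and $\D(L_a,L_b)$ is $k$ for $a\geq b$ and zero otherwise.
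The underlying functor $\D\to\mathrm{vec}$ is faithful and strong monoidal, so the non-zero maps $L_a\to L_b$ are both stable covers and stable embeddings.
By Proposition \ref{prop:span}, $\D$ satisfies (H$_2$), as does $\mathrm{vec}$.
The total associated graded space is a strong symmetric monoidal functor $\gr:\D\to\mathrm{vec}$, which kills all maps $L_a\to L_b$ with $a\neq b$.

Put $\F_k=\D\times\mathrm{vec}$, with $\ast$ defined componentwise, $\one=(L_0,0)$, and
$$(X,P)\circ(Y,Q)=\big(X\otimes Y,\ (\gr X\otimes Q)\oplus(P\otimes\gr Y)\big).$$
With respect to $\ast$, the first component of $\circ$ is strong monoidal, and the second is a product of two strong monoidal functors and hence monoidal.
For either bracketing of a triple product, the second component is the product of the same three strong monoidal functors.
So the associativity constraint is monoidal, as are the unit constraints, and $\F_k$ is duoidal.
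It satisfies (H$_1$) because both factors do.

Let $M=(D,V)$ and consider a family $\Delta:M\fto(M,M)$.
Its component in $\D$ is the standard family of some $\delta:D\to D\otimes D$.
Its component in $\mathrm{vec}$ is determined by its values at the pairs $((L_a,0),(0,k))$ and $((0,k),(L_a,0))$, which are linear maps
$$l_a:V\to\gr D\otimes V,\qquad r_a:V\to V\otimes\gr D .$$
These are arbitrary, since $\gr$ kills the maps between distinct $L_a$.
The family is standard exactly when $l_a$ and $r_a$ are independent of $a$.
So (H$_2$) fails.

Let $(\Delta,e)$ be a monoidal lifting.
Then $e$ amounts to a counit $\varepsilon:D\to L_0$ for $\delta$.
Coassociativity at the triple $((L_a,0),(L_b,0),(0,k))$ reads
$$(\gr\delta\otimes\id)\,l_{a+b}=(\id\otimes l_b)\,l_a .$$
Put $g_a=(\gr\varepsilon\otimes\id)l_a:V\to V$, so that $g_0=\id$ by the counit law.
Applying $\gr\varepsilon$ to the first factor gives $l_{a+b}=l_bg_a$, and applying it again gives $g_{a+b}=g_bg_a$.
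So $g$ is a homomorphism $\mathbb Q\to GL(V)$.
If $k$ is finite then $g$ is trivial, since $\mathbb Q$ is divisible, and so $l_a$ is independent of $a$.
By symmetry so is $r_a$.
Thus (T) holds, by Theorem \ref{thm:general}.

Given $\chi$, take $D=L_0$ and $V=k[x]/(x^2)$.
Let $l_a$ be the algebra automorphism $x\mapsto\chi(a)x$, and let $r_a$, $\delta$ and $\varepsilon$ be identities.
Equations \eqref{eq:mult} hold because the $l_a$ and $r_a$ are algebra morphisms.
Equations \eqref{eq:coass} hold because they form two commuting actions of $\mathbb Q$.
This monoidal lifting is not standard.
\end{proof}

\section{Hopf bimonoids}\label{sec:hopf}

Let $M$ be a bimonoid.
For an object $X$ and a module $(A,\alpha)$, put
$$h_{X,A}=(\id\circ\alpha)\,\hat\delta_{X,A}:(X\circ A)\ast M\to(X\ast M)\circ A .$$
The monad $-\ast M$ is \emph{left Hopf} in the sense of \cite{BLV} when all $h_{X,Y\ast M}$ are invertible.
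The bimonoid is \emph{left Hopf} in the sense of \cite{BS} when the single morphism $v_\ell=h_{J,M}$ is invertible.
The right-hand notions are obtained by reversing $\circ$.

Every module is a coequalizer of free modules which splits in $\F$, and the source and target of $h_{X,A}$ are functors of the underlying object of $A$.
So, for fixed $X$, if $h_{X,A}$ is invertible for all free modules then it is invertible for all modules.
Coassociativity of $\delta$ gives
\begin{equation}\label{eq:cocycle}
h_{X,B\circ A}=(h_{X,B}\circ\id)\,h_{X\circ B,A}
\end{equation}
for modules $A$ and $B$.

Suppose $\F$ is \emph{normal}, that is, $\tau$ is invertible, and identify $J$ with $\one$.
The interchange law provides comparisons
\begin{align*}
c_Y&:Y\ast M=(\one\circ Y)\ast(M\circ\one)\longrightarrow M\circ Y,\\
c'_Y&:Y\ast M=(Y\circ\one)\ast(\one\circ M)\longrightarrow Y\circ M .
\end{align*}
The necessity of their invertibility below is an instance of the theory of augmented Hopf monads in \cite[Section 5]{BLV}.

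\begin{theorem}\label{thm:hopf}
For a bimonoid $M$ in a normal duoidal category $\F$, the following are equivalent:
\begin{itemize}
\item[(i)] $M$ is a left Hopf bimonoid and $c_Y$ is invertible for all $Y$;
\item[(ii)] $-\ast M$ is a left Hopf monad on $\F_v$.
\end{itemize}
If $\F_v$ is left closed, they are also equivalent to:
\begin{itemize}
\item[(iii)] $\F^{\ast M}$ is left closed and $U_M$ preserves left homs.
\end{itemize}
The same holds on the right, with $c'$ in place of $c$.
\end{theorem}

\begin{proof}
The equivalence of (ii) and (iii) holds for any opmonoidal monad on a left closed monoidal category, by \cite[Theorem 3.6]{BLV}.

Each object $Y$ is a module under $\id\ast\varepsilon$, and for this module the counit law gives $h_{\one,Y}=c_Y$.
Hence (ii) implies (i).

Assume (i), and put $\delta'=c_M^{-1}\delta:M\to M\ast M$.
The associativity axiom for $\gamma$ at $(\one\circ A)\ast(\one\circ M)\ast(M\circ\one)$ says that
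$$\gamma\,(\id\ast c_M)=c_{A\ast M}:A\ast M\ast M\to M\circ(A\ast M).$$
Therefore
$$h_{\one,A}=(\id\circ\alpha)\,c_{A\ast M}\,(\id\ast\delta')=c_A\,g_A,\qquad\text{where } g_A=(\alpha\ast\id)(\id\ast\delta').$$
Now $g_M=c_M^{-1}v_\ell$ is invertible, and $g_{Y\ast M}=Y\ast g_M$.
So $h_{\one,A}$ is invertible for all free modules, and hence for all modules.
By \eqref{eq:cocycle} with $X=\one$, the morphism $h_{B,A}$ is invertible for all modules $A$ and $B$.
Every object underlies a module, so (ii) follows.
\end{proof}

\begin{remark}
The corresponding theorem of \cite[Section 7]{BS} assumes natural isomorphisms $X\ast(J\circ Y)\cong X\circ Y\cong Y\ast(X\circ J)$.
As noted there, this makes $T=-\ast\one$ an equivalence.
But $T$ is a monad, so its multiplication is $T\nu$ for a natural $\nu:T\to\id$.
The unit laws give $\nu\eta=\id$, and naturality gives $\eta\nu=(T\nu)(\eta T)=\id$.
So $\tau$ is invertible, and $X\ast Y\cong X\circ Y$.
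Thus Theorem \ref{thm:hopf} covers every case considered there.
We do not have such a criterion for arbitrary non-normal $\F$; for an important class of these, see B\"ohm-Lack \cite{BL}.
\end{remark}

\begin{example}
It matters that the canonical comparison be invertible; the mere existence of the isomorphisms in the Remark is not enough.
On $\mathbb N^2$-graded vector spaces, define a lax braiding by $u\otimes v\mapsto0^{ad+bc}\,v\otimes u$ for $u$ of degree $(a,b)$ and $v$ of degree $(c,d)$, where $0^0=1$.
The usual symmetry supplies the isomorphisms of the Remark.
Let $M=k[x]$, with $x$ primitive of degree $(1,0)$.
The lax braiding is the usual symmetry on $M\otimes M$, so $M$ is a Hopf bimonoid on both sides.
However, $c_Y$ kills $y\otimes x$ for $y$ of degree $(0,1)$, and so $-\ast M$ is not a left Hopf monad.
\end{example}

\end{document}
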